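# Uniform Approximations for the Smallest Deadline Miss Probability in the M/G/1 Queue

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each job in an M/G/1 queue should be completed within time $t$ of its arrival, and the scheduler knows the job sizes. We find the smallest fraction of late jobs that an online policy can achieve, up to a factor tending to one as $t\to\infty$, together with policies that achieve it. In heavy traffic the answer is the root of a scalar equation, for every size distribution with a finite moment of order greater than two. For regularly varying sizes with finite variance we give a single approximation that holds uniformly over all traffic intensities in $(0,1]$. It is the sum of a heavy traffic term and a heavy tail term, and it reveals an intermediate region in which one should give up on jobs that could easily meet their deadline. We also treat light-tailed sizes at a fixed load. As an application, we show that for these regularly varying sizes no policy, SRPT included, is strongly tail-optimal in the sense of Boxma and Zwart.

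## 1. Introduction

The subject of this paper is the following scheduling problem. Given a deadline $t$, how small can the probability $P(T>t)$ be made, where $T$ is the response time in an M/G/1 queue? Service level objectives are commonly written in this form [6]. Yu and Scully [18] describe the problem for a given $t$ as apparently intractable. The theory of tail-optimal scheduling [5, 16, 18, 8] instead fixes the load and the policy and then lets $t$ grow. We allow the policy to depend on $t$, and we allow the traffic intensity $\rho$ to be arbitrarily close to one.

The closest earlier results are the following.

- For a finite batch of jobs, Moore's algorithm [9] minimizes the number of late jobs by discarding the largest ones.
- Kruk, Lehoczky, Ramanan and Shreve [7] minimize the amount of late *work* and evaluate it in heavy traffic.
- Plambeck, Kumar and Harrison [13] and Ata [2] find asymptotically optimal admission rules under delay constraints, for finitely many job classes.
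- Zwart [19] studies the rule that rejects a job exactly when it would be late. For heavy-tailed sizes and fixed $\rho<1$, its loss probability is asymptotic to the probability that a job is larger than $t$, which is a trivial lower bound.

To our knowledge, the minimal fraction of late jobs has not been identified in heavy traffic, at the transition to the heavy tail regime, or for general light tails at a fixed load.

Our approach comes from Olvera-Cravioto and Glynn [12] (see also [11]). They showed that the waiting time tail of the first-come-first-served (FCFS) queue is, uniformly in $\rho$, a sum of two terms. One comes from the accumulation of many moderate jobs and the other from a single large job. We carry this decomposition over to an optimally controlled queue. The Pollaczek–Khintchine formula is no longer available for the first term, and we replace it by a nonlinear differential equation. Equations of this kind describe drift control of Brownian motion, as in Ata, Harrison and Shepp [3] and Ata [2]. Unlike in the FCFS queue, the two mechanisms interact to first order for regularly varying sizes. Admitting a large job exposes the queue to an expensive heavy traffic excursion, and this changes the heavy tail term.

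The lower bound has one further difficulty. A scheduler need not decide on arrival whether a job will be late, since it can wait and watch later arrivals. Information about the future can change the order of the optimal cost in admission control [14, 17]. We show that in heavy traffic the information gained by waiting has no first order value for the present problem.

Section 2 describes the model, and Section 3 states the results.

## 2. Model Description

Jobs arrive at an initially empty server of unit speed according to a Poisson process of rate $\rho\in(0,1]$. Their sizes are iid copies of $S>0$, with distribution $F$ and tail $\overline F$. The time unit is chosen so that $ES=1$. The size of a job is revealed when it arrives.

A *policy* divides the capacity of the server among the jobs present. It may preempt, idle, randomize, and leave jobs unfinished forever. It must be online: its actions up to time $s$ depend only on the arrivals up to time $s$ and on independent randomness. A job is *late* if its response time exceeds $t$. Define
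$$p_\pi(\rho,t)=\limsup_{s\to\infty}\frac{E[\text{number of late jobs among those arriving in }[0,s]]}{\rho s},\qquad m(\rho,t)=\inf_\pi p_\pi(\rho,t).$$
For a policy that starts afresh in each busy period, $p_\pi(\rho,t)$ is the steady-state probability $P(T>t)$. We use two assumptions, the second of which implies the first.

**Assumption 1.** $ES^\beta<\infty$ for some $\beta>2$.

**Assumption 2.** $\overline F$ is regularly varying with index $-\alpha$, where $\alpha>2$.

Let $W_\infty(\rho)$ be the steady-state workload, with $W_\infty(1)=\infty$, and put
$$\delta=1-\rho,\qquad \mu=ES^2/2,\qquad \gamma=\delta/\mu,\qquad H(v)=E(vS-1)^+ .$$
The function $H$ is convex and nondecreasing on $[0,\infty)$, with right derivative $H'_+(v)=E[S;\,S\ge 1/v]$. It satisfies
$$v-1\le H(v)\le \mu v^2/2,\qquad E\min(vS,1)=v-H(v).\tag{2.1}$$
Under Assumption 2, $H$ is regularly varying at zero with index $\alpha$, by Karamata's theorem. We refer to [4] for standard facts about regular variation.

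## 3. Main results

We first motivate the heavy traffic term informally. Suppose that an extra unit of admitted work, at workload $w$, causes $v(w)$ late jobs in the future. Then a job of size $s$ should be given up when $sv(w)>1$. If $g$ is the optimal rate of late jobs, a second order expansion and (2.1) suggest
$$\mu v'=g+\delta v+H(v),\qquad v(0)=0,$$
with $v$ reaching order one at $w=t$. Accordingly, let
$$J(x)=\mu\int_0^2\frac{dv}{x+\delta v+H(v)},\qquad x>0,$$
and define $g=g(\rho,t)$ by
$$J(g)=t.\tag{3.1}$$
The root exists and is unique, since $J$ decreases continuously from $\infty$ to $0$. It is nondecreasing in $\rho$.

**Theorem 3.1.** *Suppose Assumption 1 holds, and fix $K,\varepsilon>0$. For all sufficiently large $t$ and all $\rho$ with $0\le1-\rho\le K(\log t)/t$,*
$$(1-\varepsilon)g(\rho,t)+\overline F(t)\;\le\; m(\rho,t)\;\le\;(1+\varepsilon)g(\rho,t)+\overline F\big(t/(\log t)^7\big).$$
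*In particular, $m/g\to1$ uniformly for $1-\rho\le K/t$. If $S$ has moments of all orders, then $m/g\to 1$ uniformly for $1-\rho\le K(\log t)/t$.*

To cover all traffic intensities we add a heavy tail term. Under Assumption 2, set
$$\kappa=\frac{\alpha-2}{\alpha-1},\qquad \Delta=\min\Big\{\frac{\kappa\log t}{\gamma},\,\frac t2\Big\},\qquad A(\rho,t)=g(\rho,t)+\overline F(t-\Delta).$$

**Theorem 3.2.** *Suppose Assumption 2 holds. Then*
$$\lim_{t\to\infty}\ \sup_{0<\rho\le1}\left|\frac{m(\rho,t)}{A(\rho,t)}-1\right|=0 .$$

The approximation separates into three regions. For $0<x<1$ let $b(x)$ solve $E(S-b(x))^+=x$. For $x\ge0$ let $\Theta(x)>0$ solve
$$\int_0^\infty\frac{du}{\Theta(x)+xu+u^\alpha}=1.$$

**Corollary 3.3.** *Suppose Assumption 2 holds, and let $t\to\infty$ with $\rho=\rho(t)$.*

*(a) If $\gamma t\to x<\infty$, then $m\sim \Theta(x)\,\mu/\big(t\,b(\mu/t)\big)$.*

*(b) If $\gamma t\to\infty$ and $\limsup\gamma t/\log t<\alpha\kappa$, then $m\sim \delta e^{-\gamma t}/b(\delta)$.*

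*(c) If $\gamma t/\log t\to z\in(\alpha\kappa,\infty]$, then $m\sim(1-\kappa/z)^{-\alpha}\,\overline F(t)$.*

**Remark 1.** (i) The upper bounds are attained, as $\varepsilon\downarrow0$, by the threshold policy of Section 5.1, which makes each decision when the job arrives. (ii) The shift $\Delta$ can be understood as follows. After a job of size $t-x$ is admitted, the workload approaches $t$ with probability about $e^{-\gamma x}$. Bringing it back then costs about $t^\kappa$ late jobs. It is therefore cheaper to give up the large job once $x<\kappa(\log t)/\gamma$. (iii) The case of fixed $\rho<1$ in (c) already follows from [19].

For light tails at a fixed load, one late job per overflowing busy period is enough.

**Proposition 3.4.** *Fix $\rho<1$. Suppose that $S$ is unbounded and that some $\theta>0$ satisfies $\rho(Ee^{\theta S}-1)=\theta$ and $E[Se^{\theta S}]<\infty$. Then, with $S$ independent of $W_\infty$,*
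$$m(\rho,t)\sim(1-\rho)\,P\big(W_\infty(\rho)\le t<W_\infty(\rho)+S\big),\qquad t\to\infty .$$

Our last result concerns policies that do not depend on $t$. For fixed $\rho<1$ let
$$\Lambda(\pi)=\sup_{\pi'}\ \limsup_{t\to\infty}\frac{p_\pi(\rho,t)}{p_{\pi'}(\rho,t)} .$$
Following Boxma and Zwart [5], $\pi$ is called *strongly tail-optimal* if $\Lambda(\pi)=1$; see also [18, 8]. The shortest remaining processing time policy (SRPT) was conjectured to have this property for heavy-tailed sizes [5, 16].

**Theorem 3.5.** *Suppose Assumption 2 holds and fix $\rho<1$. Then $\Lambda(\pi)\ge(1-\rho)^{-\alpha}$ for every policy $\pi$, with equality for SRPT. In particular, no policy is strongly tail-optimal.*

**Remark 2.** (i) Strong tail optimality of SRPT is asserted in [18, 8]. The form used in [8] is that $\liminf_t p_{\pi'}(\rho,t)/\overline F(\delta t)\ge1$ for every policy $\pi'$. Our proof shows that this inequality holds whenever $p_{\pi'}(\rho,t)=O(\overline F(t))$, and that it can fail otherwise. The assertion is thus correct once the competing policies are restricted in this way. (ii) All our results are asymptotic in $t$. We do not treat infinite variance or $\rho>1$, and we obtain uniformity over all $\rho$ only under Assumption 2.

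Section 4 studies equation (3.1). Sections 5 and 6 prove Theorems 3.1 and 3.2 and Corollary 3.3. Section 7 proves the two results for a fixed load, and Section 8 gives examples. A table of notation follows.

## 4. Uniform estimates for the heavy traffic term

In Sections 4–6, Assumption 1 holds, $K>0$ and $\varepsilon\in(0,1/10)$ are fixed, and $t$ is large. Unless stated otherwise,
$$0\le\delta\le KL/t,\qquad\text{where } L=\log t .$$
The positive constants $c,C$ depend only on $F,K,\varepsilon$ and may change from line to line. All $O(\cdot)$ and $o(\cdot)$ terms are uniform in $\delta$. Set
$$B=L^3/t,\qquad \eta=L^{-3/2},\qquad a=t/L^5,\qquad \ell=t/L^7 .$$
Assumption 1 gives
$$t\,E[S;S>\ell]+E[S^2;S>\ell]\le t^{-c}.\tag{4.1}$$

We cap the slope of $H$ at $B$. Let
$$V=\sup\{v:H'_+(v)\le B\},\qquad \tilde H(v)=H(v\wedge V)+B(v-V)^+ .$$
Since $V-1\le H(V)\le BV$, we have $0<V<2$. The function $\tilde H$ is nondecreasing and $B$-Lipschitz. It satisfies $\tilde H\le H$, with equality on $[0,V]$.

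**Lemma 4.1.**

*(a) We have $g\le2\mu/t$. If $v_*\in(0,2]$ satisfies $H(v_*)\le\mu v_*/t$, then $g\ge(\mu v_*/t)e^{-1-\gamma t}$. In particular, $g\ge ct^{-2}e^{-\gamma t}\ge t^{-C}$.*

*(b) We have $J((1+\varepsilon)g)\le t-ct/L$ and $J((1-\varepsilon)g)\ge t+ct/L$.*

*(c) For $x\ge g/2$,*
$$\mu\int_V^2\frac{dv}{x+\delta v+\tilde H(v)}\le Ct/L^2 .$$

*Proof.* (a) The first claim follows from $J(x)\le2\mu/x$. Let $\Gamma=\delta+\mu/t$. By convexity, $\delta v+H(v)\le\Gamma v$ on $[0,v_*]$, so
$$t\ge\frac\mu\Gamma\log\Big(1+\frac{\Gamma v_*}{g}\Big).$$
This gives the second claim. By (2.1) we may take $v_*=1/t$.

(b) Let $\psi(v)=\delta v+H(v)$, and let $v_1\in(0,2)$ solve $\psi(v_1)=g$. Since $\psi(v)\le Cv$ on $[0,2]$, part (a) gives $v_1\ge t^{-C}$. By convexity, $\psi(v)\ge gv/v_1$ for $v\ge v_1$. Hence
$$t\le \frac{\mu v_1}{g}\Big(1+\log\frac2{v_1}\Big)\le CL\,\frac{v_1}{g}.$$
Replacing $g$ by $(1\pm\varepsilon)g$ moves the integrand of $J$ in the same direction everywhere. On $[0,v_1]$ it moves it by at least $\varepsilon/(5g)$. The integral therefore changes by at least $\varepsilon\mu v_1/(5g)\ge ct/L$.

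(c) The left side is at most $(\mu/B)\log(1+2B/x)$, which is at most $CL/B$ by (a). ∎

Now let $R_\pm(v)=(1\pm\varepsilon)g+\delta v+\tilde H(v)$. Define increasing functions $v_\pm$ on $[0,\infty)$ by
$$\mu v_\pm'=(1\mp\eta)R_\pm(v_\pm),\qquad v_\pm(0)=0.\tag{4.2}$$
The solutions exist and are unique because $R_\pm$ is Lipschitz. We use $v_+$ for upper bounds and $v_-$ for lower bounds.

**Lemma 4.2.**

*(a) We have $v_+(t-\ell)\ge2$ and $v_-(t+7a)\le V$.*

*(b) The functions $v_\pm$ are convex, and $v_\pm(x)\le xv_\pm'(x)$. For $x\ge0$ and $0\le u\le3a$,*
$$v'_\pm(x+u)\le(1+CL^{-2})\,v'_\pm(x).$$

*Proof.* (a) By Lemma 4.1 (b) and (c), $v_+$ reaches $2$ at the point
$$\frac{\mu}{1-\eta}\int_0^2\frac{dv}{R_+(v)}\le\frac{t-ct/L+Ct/L^2}{1-\eta}\le t-\ell .$$
Likewise, $v_-$ reaches $V$ at the point
$$\frac{\mu}{1+\eta}\int_0^V\frac{dv}{R_-(v)}\ge\frac{t+ct/L-Ct/L^2}{1+\eta}\ge t+7a .$$

(b) The function $R_\pm$ is nondecreasing and $2B$-Lipschitz. Thus $v'_\pm$ is nondecreasing, and Gronwall's inequality gives $v_\pm'(x+u)\le e^{4Bu/\mu}v_\pm'(x)$. Finally, $aB=L^{-2}$. ∎

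**Lemma 4.3.** *Under Assumption 2,*
$$V=t^{-1/(\alpha-1)+o(1)},\qquad g=t^{-\alpha/(\alpha-1)+o(1)}e^{-\gamma t}.$$

*Proof.* Both $H'_+(v)$ and $H(v)/v$ are regularly varying at zero with index $\alpha-1$. This gives the estimate for $V$. It also allows the choice $v_*=t^{-1/(\alpha-1)-\varepsilon'}$ in Lemma 4.1 (a), for any $\varepsilon'>0$, which gives the lower bound on $g$.

For the upper bound, Lemma 4.1 (c) yields
$$t-Ct/L^2\le\mu\int_0^V\frac{dv}{g+\delta v}.$$
If $\gamma t\le1$, we conclude that $g\le2\mu V/t$. If $\gamma t>1$, the right side equals $\gamma^{-1}\log(1+\delta V/g)$. Since $\gamma t/L^2\to0$, we obtain $g\le C\delta Ve^{-\gamma t}$. ∎

## 5. Proof of Theorem 3.1

We prove the two bounds with an extra parameter $y$, which governs the treatment of large jobs. Theorem 3.1 uses only its extreme values. Intermediate values will produce the heavy tail term in Section 6.

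### 5.1 A threshold policy

Fix $y\in[0,t]$. The policy $\sigma$ serves *admitted* jobs in FCFS order, and serves the other jobs only when no admitted job is present. Suppose that a job of size $s$ arrives when the admitted workload is $w$.

1. If $v_+(w)\ge1$, the job is not admitted.
2. If $v_+(w)<1$ and $s\le\ell$, it is admitted if and only if $s\,v_+(w)\le1$.
3. If $v_+(w)<1$ and $s>\ell$, it is admitted if and only if $w+s\le y$.

By Lemma 4.2 (a), $v_+(w)<1$ implies $w<t-\ell$. Hence no admitted job is late. Put $f(x)=\int_0^xv_+(u)\,du$.

**Proposition 5.1.** *Let $\sigma$ be constructed for $(\rho,t,y)$. For every $\rho'\in(0,\rho]$,*
$$p_\sigma(\rho',t)\le(1+\varepsilon)g(\rho,t)+f(y)\overline F(\ell)+P\big(S>\ell,\ W_\infty(\rho)+S>y\big).$$

*Proof.* Define
$$\Psi(w)=E\big[(f(w+S)-f(w))\mathbf 1(\text{admitted})+\mathbf 1(\text{not admitted})\big],$$
$$e(w)=f(y)\overline F(\ell)+P(S>\ell,\ w+S>y).$$
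We claim that for $0\le w\le t$,
$$-v_+(w)+\rho'\Psi(w)\le\rho'\big((1+\varepsilon)g+e(w)\big).\tag{5.1}$$

If $v_+(w)\ge1$, then $\Psi(w)=1$ and the left side is at most zero. Otherwise write $v=v_+(w)$. Jobs larger than $\ell$ contribute at most $e(w)$ to $\Psi(w)$. By Taylor's formula, a job of size $s\le \ell$ contributes at most $\min(sv,1)+s^2v_+'(w+\ell)/2$. Lemma 4.2 (b) and (4.2) give
$$\mu v_+'(w+\ell)\le(1+CL^{-2})(1-\eta)R_+(v)\le R_+(v).$$
Using (2.1) and $\tilde H\le H$, we get
$$\Psi(w)\le v-H(v)+R_+(v)+e(w)\le(1+\delta)v+(1+\varepsilon)g+e(w).$$
Since $\rho'(1+\delta)\le(1-\delta)(1+\delta)\le1$, this proves (5.1).

Let $W(s)$ be the admitted workload at time $s$. We have $f\ge0$ and $f(0)=f'(0)=0$. By Dynkin's formula, the expected number of jobs not admitted during $[0,s]$ is at most
$$\int_0^sE\big[-v_+(W(u))+\rho'\Psi(W(u))\big]\,du .$$
The function $e$ is nondecreasing, and $W(u)$ is stochastically smaller than $W_\infty(\rho)$. The proposition now follows from (5.1). ∎

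### 5.2 A lower bound for all policies

**Proposition 5.2.** *Let $y\in[t/2,t]$, and suppose that either $y=t$ or $\int_0^yv_-(u)\,du\ge1$. Then every policy $\pi$ satisfies*
$$p_\pi(\rho,t)\ge(1-2\varepsilon)g+\big(1-2L^3V\,\mathbf 1(y<t)\big)\overline F(y).$$

*Proof.* Call a job *small* if its size is at most $\ell$, and *large* if its size lies in $(y,t]$. Divide time into blocks $(jt,(j+1)t]$, $j\ge0$. Among the jobs that arrive in block $j$, let

- $\xi_j$ be the total size of the small jobs, minus $t$;
- $N_j$ and $D_j$ be the number and the total size of the late small jobs;
- $U_j$ and $G_j$ be the number and the total size of the large jobs that are on time.

The $\xi_j$ are iid; let $\xi$ be a generic copy. By (4.1),
$$-\delta t-t^{-c}\le E\xi\le0,\qquad \operatorname{Var}\xi\ge2\mu t(1-t^{-c}).\tag{5.2}$$
Bernstein's inequality for compound Poisson sums with jumps at most $\ell$ gives $P(|\xi|>x)\le2e^{-cx/\ell}$ for $x\ge a$. Since $a/\ell=L^2$,
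$$E[1+\xi^2;\,|\xi|>a]\le e^{-cL^2}.\tag{5.3}$$

*Step 1: an adapted process.* Let $W_0=0$ and
$$W_{j+1}=(W_j+\xi_j-D_j+G_j)^+.$$
Then $W_j$ is the maximum, over $0\le i\le j$, of the on-time small and large work arriving in $(it,jt]$, minus $(j-i)t$. All of this work is carried out during $(it,(j+1)t]$. Therefore $0\le W_j\le t$.

Let $\mathcal F_j$ be generated by the randomness of the policy and the arrivals in blocks $0,\dots,j$. Whether a job from block $j-1$ is late is known by the end of block $j$. Hence
$$X_j=W_j+\xi_j$$
is $\mathcal F_j$-measurable, and so it is independent of block $j+1$. Moreover,
$$X_{j+1}=(X_j-D_j+G_j)^++\xi_{j+1}.\tag{5.4}$$

*Step 2: a pathwise inequality.* Define
$$\varphi(x)=\int_0^{(x+2a)^+}\min(v_-(u),V)\,du .$$
This function is convex and $0\le\varphi'\le V$. By Lemma 4.2 (a), $\varphi'(x)=v_-(x+2a)$ on $[-2a,t+5a]$.

For $u\ge0$, let $\Sigma_j(u)$ be the sum of $(us-1)^+$ over the sizes $s$ of all small jobs in block $j$. Then
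$$uD_j\le N_j+\Sigma_j(u),\qquad E\Sigma_j(u)\le tH(u).$$
Put $Y_j=X_j+\xi_{j+1}$. By (5.4) and convexity,
$$\varphi(X_{j+1})\ge\varphi(Y_j+G_j)-\varphi'(Y_j+G_j)D_j .$$
It follows that
$$N_j\ge\big[\varphi(X_j)-\varphi(X_{j+1})\big]+\big[\varphi(Y_j)-\varphi(X_j)\big]+\big[\varphi(Y_j+G_j)-\varphi(Y_j)\big]-\Sigma_j\big(\varphi'(Y_j+G_j)\big).\tag{5.5}$$

*Step 3: expectations.* Let $j\ge1$, and let $\Omega_j$ be the event that $|\xi_{j-1}|$, $|\xi_j|$ and $|\xi_{j+1}|$ are all at most $a$.

By Step 1, the second bracket in (5.5) has mean $E\,d(X_j)$, where
$$d(x)=E\varphi(x+\xi)-\varphi(x).$$

The third bracket is nonnegative. If $y=t$, then $U_j=0$. If $y<t$, then on $\Omega_j$ we have $Y_j\ge-2a$, and convexity bounds the bracket below by
$$\varphi(G_j-2a)\ge U_j\,\varphi(y-2a)\ge U_j .$$
Large arrivals are independent of $\Omega_j$. By (5.3), the third bracket therefore has mean at least $EU_j-e^{-cL^2}$.

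In the last term of (5.5), the argument of $\Sigma_j$ depends on block $j$, so we go back one block. Suppose that $\Omega_j$ occurs and that no large job arrives in block $j-1$ or block $j$. Then (5.4) gives
$$Y_j+G_j\le X_{j-1}^++2a\le X_{j-1}+3a,$$
and $X_{j-1}$ is independent of block $j$. In all other cases we bound the term by $\Sigma_j(V)$. This variable is independent of the large arrivals and has second moment $O(t^2)$. Using $tH(V)\le L^3V$, (5.3) and the Cauchy–Schwarz inequality, we obtain
$$E\,\Sigma_j\big(\varphi'(Y_j+G_j)\big)\le t\,EH\big(\varphi'(X_{j-1}+3a)\big)+2\rho tL^3V\,\overline F(y)\mathbf 1(y<t)+e^{-cL^2}.$$

*Step 4: the drift.* We claim that
$$d(x)-tH\big(\varphi'(x+3a)\big)\ge(1-\varepsilon)gt,\qquad -a\le x\le t+a.\tag{5.6}$$
Write $v=v_-(x+2a)$ and $v'=v_-'(x+2a)$. Convexity, Taylor's formula and Lemma 4.2 (b) give
$$\varphi(x+\xi)-\varphi(x)\ge v\xi+\tfrac12(1-CL^{-2})\,v'\xi^2\,\mathbf 1(|\xi|\le a).$$
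Take expectations and use (5.2), (5.3) and $v\le2tv'$. The result is
$$d(x)\ge t\big(-\delta v+(1-CL^{-2})\mu v'\big).$$
Since $H$ is $B$-Lipschitz on $[0,V]$, Lemma 4.2 also gives
$$H\big(\varphi'(x+3a)\big)\le H(v)+CaBv'=H(v)+CL^{-2}v' .$$
By (4.2), $(1-CL^{-2})\mu v'\ge R_-(v)$, because $L^{-2}=o(\eta)$. Also $R_-(v)=(1-\varepsilon)g+\delta v+H(v)$, because $v\le V$. This proves (5.6).

For arbitrary $x$, the left side of (5.6) is at least $-Ct$. Furthermore, $X_j\in[-a,t+a]$ whenever $|\xi_j|\le a$.

*Step 5: summation.* Take expectations in (5.5) and sum over $1\le j\le n$. The first bracket telescopes, and $E\varphi(X_j)$ is bounded in $j$. Shifting the index in the term that contains $H$ changes the sum by a bounded amount. Hence
$$\liminf_{n\to\infty}\frac1{nt}\sum_{j=1}^nE[N_j-U_j]\ge(1-\varepsilon)g-2\rho L^3V\,\overline F(y)\mathbf 1(y<t)-e^{-cL^2}.$$
Jobs larger than $t$ are always late. The expected number of late jobs in block $j$ is therefore at least $E[N_j-U_j]+\rho t\overline F(y)$. Divide by $\rho\le1$, and note that $e^{-cL^2}\le\varepsilon g$ by Lemma 4.1 (a). ∎

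*Proof of Theorem 3.1.* Apply Proposition 5.1 with $y=0$ and Proposition 5.2 with $y=t$. The last two statements follow by comparing the Markov bound $\overline F(\ell)\le\ell^{-\beta}ES^\beta$ with the bound $g\ge ct^{-2}e^{-\gamma t}$. ∎

## 6. Proof of Theorem 3.2

Assumption 2 is in force in this section. We begin with a rough version of the two-term estimate of [11, 12].

**Lemma 6.1.** *If $\gamma t\ge2\kappa L$, then $P(W_\infty(\rho)>\varepsilon t)\le t^{-c}$.*

*Proof.* By the Pollaczek–Khintchine formula [1], $W_\infty$ is distributed as $Z_1+\dots+Z_N$. Here $P(N=n)=\delta\rho^n$, and the $Z_i$ are iid with density $\overline F$ and mean $\mu$. By (4.1), the probability that some summand exceeds $\ell$ is at most $\delta^{-1}E(S-\ell)^+\le t^{-c}$.

Since $\gamma\ell\to0$, we have $E[e^{\gamma Z_1/2};Z_1\le\ell]\le1+3\delta/4$. The probability that the sum exceeds $\varepsilon t$ with all summands at most $\ell$ is therefore at most
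$$e^{-\gamma\varepsilon t/2}\sum_{n\ge0}\delta\rho^n(1+3\delta/4)^n\le4t^{-\varepsilon\kappa}.\qquad∎$$

*Proof of Theorem 3.2.* We use $\overline F(\ell)=t^{-\alpha+o(1)}$ and the identities
$$\kappa+\frac1{\alpha-1}=1,\qquad \frac{\alpha}{\alpha-1}=\alpha-\alpha\kappa .$$
Take $K>\mu\alpha\kappa$.

**Case 1:** $\gamma t\le2\kappa L$. Here $\Delta=t/2$. Lemma 4.3 gives $g\ge t^{-\alpha+(\alpha-2)\kappa-o(1)}$. Both $\overline F(\ell)$ and $\overline F(t/2)$ are thus $o(g)$, and Theorem 3.1 gives $m\sim g\sim A$.

**Case 2:** $2\kappa L<\gamma t\le KL/\mu$. Here $\gamma\Delta=\kappa L$ and $\Delta<t/2$.

For the upper bound take $y=t-\Delta-3\varepsilon t$. Let $x_V$ be the point at which $v_+$ reaches $V$. By Lemma 4.1 (c),
$$x_V\ge J((1+\varepsilon)g)-Ct/L^2\ge\frac t{1+\varepsilon}-Ct/L^2\ge t-\varepsilon t .$$
We have $v_+'\ge(1-\eta)\gamma v_+$ and $\eta\gamma t\to0$. Lemma 4.3 then yields
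$$f(y)\le t\,v_+(y)\le tVe^{-(1-\eta)\gamma(\Delta+2\varepsilon t)}\le t^{-4\varepsilon\kappa+o(1)} .$$
Hence $f(y)\overline F(\ell)=o(\overline F(t))$. By Lemma 6.1,
$$P(S>\ell,\ W_\infty+S>y)\le\overline F(y-\varepsilon t)+t^{-c}\,\overline F(\ell)=\overline F(y-\varepsilon t)+o(\overline F(t)).$$
Proposition 5.1 now gives, for all $\rho'\le\rho$,
$$p_\sigma(\rho',t)\le(1+\varepsilon)g(\rho,t)+(1+o(1))\,\overline F(t-\Delta-4\varepsilon t).\tag{6.1}$$

For the lower bound take $y=\min(t-\Delta+2\varepsilon t,\,t)$. Equation (4.2) implies
$$v_-(x)\ge(1-\varepsilon)\frac g\delta\,(e^{\gamma x}-1).$$
If $y<t$, Lemma 4.3 gives
$$\int_0^yv_-(u)\,du\ge\varepsilon t\,v_-(t-\Delta+\varepsilon t)\ge t^{\kappa-o(1)}e^{-\gamma\Delta+\varepsilon\gamma t}\ge t^{2\varepsilon\kappa-o(1)}\ge1 .$$
Since $L^3V\to0$, Proposition 5.2 yields
$$m\ge(1-2\varepsilon)g+(1-o(1))\,\overline F(t-\Delta+2\varepsilon t).\tag{6.2}$$
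Now let $\varepsilon\downarrow0$ in (6.1) and (6.2), and use the uniform convergence theorem for regularly varying functions. We get $m\sim A$ uniformly in this case.

**Case 3:** $\delta>KL/t$. Let $\rho_K=1-KL/t$, which falls under Case 2. By Lemma 4.3 and the choice of $K$, we have $g(\rho_K,t)=o(\overline F(t))$. Apply (6.1) to the policy constructed for $\rho_K$, and recall that $g$ is monotone in $\rho$. Both $m(\rho,t)$ and $A(\rho,t)$ then lie between $\overline F(t)$ and
$$(1+o(1))\Big(1-\frac{\kappa\mu}K-4\varepsilon\Big)^{-\alpha}\overline F(t),$$
uniformly in $\rho\le\rho_K$. Letting $\varepsilon\downarrow0$ and $K\uparrow\infty$ completes the proof. ∎

*Proof of Corollary 3.3.* Lemma 4.3 and the monotonicity of $g$ show that $A\sim g$ in (a) and (b), and that $A\sim\overline F(t-\Delta)$ in (c). This proves (c).

To evaluate $g$, put $H_b(u)=H(u/b)/H(1/b)$. Then $H_b(u)\to u^\alpha$ as $b\to\infty$. Potter's bounds give $H_b(u)\le Cu^2$ on $(0,1]$ and $H_b(u)\ge cu^2$ on $[1,2b]$. Note also that $H(1/b(x))=x/b(x)$.

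In (a), take $b=b(\mu/t)$ and write $g=\vartheta\mu/(tb)$. Equation (3.1) becomes
$$\int_0^{2b}\frac{du}{\vartheta+\gamma tu+H_b(u)}=1.$$
Dominated convergence and monotonicity in $\vartheta$ give $\vartheta\to\Theta(x)$.

In (b), take $b=b(\delta)$ and write $g=\vartheta\delta/b$. Equation (3.1) becomes
$$\int_0^{2b}\frac{du}{\vartheta+u+H_b(u)}=\gamma t ,$$
which forces $\vartheta\to0$. Subtract $\int_0^1du/(\vartheta+u)$ from both sides. By dominated convergence,
$$\gamma t-\log\Big(1+\frac1\vartheta\Big)\to\int_0^1\Big(\frac1{u+u^\alpha}-\frac1u\Big)du+\int_1^\infty\frac{du}{u+u^\alpha}=0 .$$
Therefore $\vartheta\sim e^{-\gamma t}$. ∎

## 7. Proofs for a fixed load

In this section $\rho<1$ is fixed. A busy period of the workload process contains $1/\delta$ jobs on average.

*Proof of Proposition 3.4.* Consider a busy period that starts at time $0$. Let $X(s)$ be the work arriving in $[0,s]$ minus $s$, and let $\tau$ be the first time at which $X>t$. Let $O$ be the event that $\tau$ precedes the end of the busy period. Takács' formula [15] states that
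$$q:=P(O)=\frac{P(W_\infty\le t<W_\infty+S)}{P(W_\infty\le t)} .$$
On $O$, the jobs that have arrived by time $\tau$ cannot all be finished by time $\tau+t$. One of them is late, so $m\ge\delta q$.

For the upper bound we use the standard exponential change of measure [1]. Under $\tilde P$, the arrival rate is $\rho Ee^{\theta S}$, and all sizes have law proportional to $e^{\theta s}F(ds)$. The process $X$ then has finite positive drift. For events $\mathcal A$ determined by time $\tau$,
$$P(O\cap\mathcal A)=E[e^{\theta S}]\;\tilde E\big[e^{-\theta X(\tau)};O\cap\mathcal A\big].$$
Under $\tilde P$, the overshoot $X(\tau)-t$ is tight, and $\tilde P(O)$ is bounded away from zero. Hence $q\ge ce^{-\theta t}$ and $P(\mathcal A\mid O)\le C\tilde P(\mathcal A)$.

Fix $M$. By the strong law, for small $\varepsilon$ the following holds with $\tilde P$-probability tending to one: $X(s-)\ge t/2$ throughout $[\tau-\varepsilon t,\tau]$, and a job larger than $2M$ arrives during $[\tau-\varepsilon t,\tau)$. Under FCFS, that job is still waiting at time $\tau$. Let $\mathcal A_M$ be the event that some job larger than $2M$ is waiting at time $\tau$ and that $X(\tau)\le t+M$. We conclude that
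$$\varepsilon_M:=\limsup_{t\to\infty}P(\mathcal A_M^c\mid O)\to0\qquad\text{as }M\to\infty .$$

Now use FCFS until time $\tau$. At that time, discard a waiting job larger than $2M$ if $\mathcal A_M$ occurs, and discard the arriving job otherwise. After that, discard every arrival that would be late. Start a new cycle when the retained workload reaches zero. No retained job is late.

Just after $\tau$, the retained workload is at most $t$, and on $\mathcal A_M$ it is at most $t-M$. From level $w$, Lundberg's inequality bounds the probability of another discard in the same cycle by $e^{-\theta(t-w)}$. From any level, this probability is at most $1-e^{-\rho}(1-e^{-\theta})<1$, as one sees by requiring no arrivals for one time unit. The expected number of discards per cycle is thus at most
$$q\big(1+C(e^{-\theta M}+\varepsilon_M)+o(1)\big).$$
By Fatou's lemma, the expected number of arrivals per cycle is at least $1/\delta-o(1)$. Apply the renewal reward theorem and let $M\to\infty$. ∎

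Theorem 3.5 rests on two lemmas. We omit $\rho$ from the notation. The first lemma is a version of an argument of Wierman and Zwart [16].

**Lemma 7.1.** *Under Assumption 2, if $p_\pi(t)=O(\overline F(t))$, then $\liminf_t p_\pi(t)/\overline F(\delta t)\ge1$. Consequently, every policy satisfies $\limsup_t p_\pi(t)/\overline F(\delta t)\ge1$.*

*Proof.* Fix $\varepsilon\in(0,\rho)$, and choose $M$ with $E[S;S>M]\le\varepsilon/4$. Call a job *marked* if the following three conditions hold.

- Its size exceeds $(\delta+\varepsilon)t$.
- No other job that large arrives during the next $t$ time units.
- The jobs of size at most $M$ that arrive during the next $(1-\varepsilon/4)t$ time units bring at least $(\rho-3\varepsilon/4)t$ work.

By the law of large numbers and $t\overline F(t)\to0$, the fraction of marked jobs is $(1-o(1))\overline F((\delta+\varepsilon)t)$.

If a marked job is on time, the server can do at most $(\rho-\varepsilon)t$ other work between that job's arrival and its deadline. At least $\varepsilon t/(4M)$ of the jobs in the third condition are then unfinished at that deadline. Their response times exceed $\varepsilon t/4$. These sets of jobs are disjoint for different marked jobs. Hence
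$$(1-o(1))\overline F((\delta+\varepsilon)t)\le p_\pi(t)+\frac{4M}{\varepsilon t}\,p_\pi(\varepsilon t/4)=p_\pi(t)+o(\overline F(t)).$$
Let $\varepsilon\downarrow0$. ∎

**Lemma 7.2.** *Under Assumption 2, every sequence tending to infinity has a subsequence $(t_k)$ for which some policy $\pi'$ satisfies $p_{\pi'}(t_k)\sim\overline F(t_k)$. The policy can be chosen to be work-conserving and to start afresh in each busy period.*

*Proof.* Case 3 of Section 6, with $\varepsilon\downarrow0$ and $K\uparrow\infty$ slowly, provides policies $\sigma_t$ with $p_{\sigma_t}(t)\sim\overline F(t)$. They are work-conserving and start afresh in each busy period.

Let $I$ be the length of a busy period and $Q$ the number of its jobs. Put $\tau_0=0$. Choose $t_k$ from the given sequence, and then $\tau_k\ge\tau_{k-1}+1$, so that
$$t_k\ge 2k(\tau_{k-1}+1),\qquad E[Q;\,I>\tau_k]\le\overline F(t_k)/k .$$
Write $\sigma^k=\sigma_{t_k-\tau_{k-1}}$.

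Suppose that the age of the current busy period lies in $[\tau_{k-1},\tau_k)$. Then $\pi'$ serves the job that $\sigma^k$, run on the same busy period, would have served $\tau_{k-1}$ time units earlier. If that job has already left, $\pi'$ serves the oldest job present. This policy is online and work-conserving.

On $\{I\le\tau_k\}$, each job leaves under $\pi'$ at most $\tau_{k-1}$ later than under $\sigma^k$. By regeneration,
$$\overline F(t_k)\le p_{\pi'}(t_k)\le p_{\sigma^k}(t_k-\tau_{k-1})+\overline F(t_k)/k\sim\overline F(t_k).\qquad∎$$

*Proof of Theorem 3.5.* By Lemma 7.1, there is a sequence along which $p_\pi(t)\ge(1-o(1))\overline F(\delta t)$. Applying Lemma 7.2 to this sequence gives $\Lambda(\pi)\ge\delta^{-\alpha}$.

For regularly varying sizes, SRPT satisfies $p_{\rm SRPT}(t)\sim\overline F(\delta t)$ [10]. Every policy satisfies $p_{\pi'}(t)\ge\overline F(t)$. Hence $\Lambda({\rm SRPT})=\delta^{-\alpha}$. ∎

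## 8. Examples

We end by evaluating the approximations in three cases.

*Bounded and exponential sizes.* Let $\gamma t\to x<\infty$. Put $s_t=\operatorname{ess\,sup}S$ if $S$ is bounded, and $s_t=\log t$ if $S$ is exponential, in which case $H(v)=ve^{-1/v}$. In both cases $H=o(1/(ts_t))$ on $[0,(1-\varepsilon)/s_t]$. The part of the integral (3.1) beyond $(1+\varepsilon)/s_t$ is $o(t)$. Theorem 3.1 therefore gives
$$m(\rho,t)\sim\frac{\mu}{t\,s_t}\cdot\frac{x}{e^x-1},$$
where the last factor is read as $1$ when $x=0$. For the critically loaded M/M/1 queue, $m(1,t)\sim1/(t\log t)$.

*Pareto sizes.* Let $\overline F(s)=(1+s/2)^{-3}$. Then $\mu=2$, $\kappa=1/2$ and $b(x)\sim2x^{-1/2}$. Corollary 3.3 gives the following.

| Region | Asymptotics of $m(\rho,t)$ |
|---|---|
| $\rho=1$ | $\sqrt2\,\big(2\pi/3^{3/2}\big)^{3/2}\,t^{-3/2}\approx1.88\,t^{-3/2}$ |
| $\delta t\to\infty$ and $\limsup\delta t/\log t<3$ | $\tfrac12\,\delta^{3/2}e^{-\delta t/2}$ |
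| $\delta t/\log t\to r\in(3,\infty]$ | $8\,(1-1/r)^{-3}\,t^{-3}$ |

As $r\downarrow3$, the policy gives up every job larger than about $2t/3$, even one that arrives to an empty system.

## Table of Notation

| Symbol | Defined in | Symbol | Defined in |
|---|---|---|---|
| $p_\pi,\ m,\ W_\infty$ | §2 | $L,\ B,\ \eta,\ a,\ \ell$ | §4 |
| $\delta,\ \mu,\ \gamma,\ H$ | §2 | $V,\ \tilde H,\ R_\pm,\ v_\pm$ | §4 |
| $J,\ g$ | §3, (3.1) | $\sigma,\ f$ | §5.1 |
| $\kappa,\ \Delta,\ A$ | §3 | $\xi_j,\ N_j,\ D_j,\ U_j,\ G_j$ | §5.2 |
| $b,\ \Theta,\ \Lambda$ | §3 | $X_j,\ Y_j,\ \Sigma_j,\ \varphi$ | §5.2 |
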